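\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\KK{\mathbb K}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\ML{\mathbf L}
\newcommand\sM{\mathfrak M}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\ie{\mathsf{IE_1}}
\newcommand\idz{\mathsf{I\Delta_0}}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\Texp{T_{\exp}}
\newcommand\fii{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator\st{st}
\DeclareMathOperator\rcl{rcl}
\DeclareMathOperator\dcl{dcl}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\res{res}
\DeclareMathOperator\lc{lc}
\DeclareMathOperator\len{len}
\renewcommand\labelenumi{(\roman{enumi})}

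\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\title{Models of $\ie$ and $\vtc$ as exponential integer parts\\ of models of real exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every countable model of $\vtc$, and every countable model of $\ie$ that is not polynomially bounded, is an
exponential integer part of a field elementarily equivalent to $\p{\RR,+,\cdot,<,2^x}$. Neither countability nor the
growth condition can be omitted. On the way, we prove that real-closed fields with a nonstandard integer part of either
kind are recursively saturated, and that every countable recursively saturated real-closed field expands to a model of
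real exponentiation. Schanuel's conjecture is not assumed.
\end{abstract}

\section{Introduction}

By Shepherdson's theorem~\cite{sheph}, the rings that occur as integer parts (IP) of real-closed fields are the models of
open induction. Ressayre~\cite{ress} showed that each real-closed exponential field (RCEF) has an exponential IP, that
is, one whose nonnegative part is closed under exponentiation. The axioms of RCEF are only a small part of the complete
theory $\Texp$ of $\p{\RR,+,\cdot,<,2^x}$, so the converse problem comes in two strengths:

\begin{Que}
Which models of arithmetic are exponential IP of RCEF, or even of models of $\Texp$?
\end{Que}

Je\v r\'abek~\cite{eip} proved that all models of $\idz+\mathsf{EXP}$, and all countable models of the weak theory
$\vtc$, are exponential IP of RCEF. He asked whether this extends to uncountable models of $\vtc$, and to countable
models of bounded existential induction $\ie$ (or at least of $\idz$) that are not polynomially bounded
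\cite[Questions 7.1, 7.2]{eip}. Later he axiomatized the first-order theory $\mathsf{TEIP}$ of exponential IP of RCEF,
and showed that it is strictly stronger than open induction and provable in $\mathsf{IE_2}$~\cite{teip}. Related
axiomatization and conservativity results are due to Kovalyov \cite{kov1,kov2}. As for $\Texp$, Carl and Krapp~\cite{ck}
proved that all models of true arithmetic are exponential IP of its models. Their results in this direction for Peano
arithmetic assume Schanuel's conjecture.

Our main result (Theorem~\ref{thm:main}) strengthens the conclusion of Je\v r\'abek's theorem and widens its scope:
\emph{every countable model of $\vtc$, and every countable model of $\ie$ that is not polynomially bounded, is an
exponential IP of a model of $\Texp$}. This answers the second question affirmatively, and it implies
$\ie\vdash\mathsf{TEIP}$. The answer to the first question is negative: there is a counterexample of cardinality
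$\aleph_1$ (Theorem~\ref{thm:unctbl}).

There are three obstacles. First, we do not know whether $\ie$ proves that there are arbitrarily large powers of~$2$. We
build a substitute for them from solutions of a Pell equation that have divisors of all orders of magnitude. Second, we
need the ambient real-closed field to be recursively saturated. This is known for stronger theories by D'Aquino, Knight,
and Starchenko~\cite{dks} and by Je\v r\'abek and Ko\l odziejczyk~\cite{jk}, who cover $\mathsf{PV}$ and
non-polynomially-bounded models of $\mathsf{IE_2}$. We prove it for $\ie$ and for $\vtc$ (Theorem~\ref{thm:sat}); the
latter case was left open in \cite{jk,eip}. Third, recursive saturation directly provides expansions only to recursively
axiomatized theories, and the known proofs that $\Texp$ is such a theory depend on Schanuel's conjecture \cite{mw,bg}. We
show that it is enough to decide statements about the exponential function \emph{near a fixed point}, which can be done
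unconditionally by a theorem of Gabrielov~\cite{gab}.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:glue} explains how to assemble
an exponential once the three obstacles are removed. The first is treated in Sections \ref{sec:pell}
and~\ref{sec:powers}, the second in Section~\ref{sec:sat}, and the third in Section~\ref{sec:restr}. The main theorems
are proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

An \emph{IP} of an ordered field $R$ is a discretely ordered subring $Z$ such that each $x\in R$ has a $\fl x\in Z$ with
$0\le\{x\}:=x-\fl x<1$. An \emph{exponential field} is an ordered field with an isomorphism
$E\colon\p{R,+,<}\to\p{R_{>0},\cdot,<}$ such that $E(1)=2$. It is an \emph{RCEF} if it is real-closed and $E(x)>x$ for
all~$x$. An IP $Z$ is \emph{exponential} if $E[Z_{\ge0}]\subseteq Z$.

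An element of $R$ is \emph{finite} if its absolute value is bounded by some $n\in\N$. It then has a standard part
$\st x\in\RR$, and $\st R$ is the set of all these. Real closure is denoted $\rcl$. The (archimedean) \emph{class} of an
element $g$ of an ordered abelian group is denoted $[g]$; thus $[g]\le[h]$ iff $\abs g\le n\abs h$ for some $n\in\N$. A
finite-dimensional ordered $\Q$-linear space has finitely many classes. For $x,y\ge1$ in~$R$, we write $x\ll y$ if
$x^n<y$ for all $n\in\N$. A structure is \emph{recursively saturated} if it realizes every finitely satisfiable recursive
(equivalently, r.e.)\ set of formulas with finitely many parameters and free variables.

Given a model of arithmetic $\sM$, we write $\MZ$ for its ring of integers (binary integers in the case of $\vtc$), and
$\MQ$ for the fraction field of~$\MZ$. We call $\sM$ \emph{unbounded} if for every $x\ge1$ there is $y\gg x$, and
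\emph{polynomially bounded} otherwise. We call it \emph{admissible} if it is an unbounded model of $\ie$ or a nonstandard
model of $\vtc$. The latter models are automatically unbounded.

See \cite{cn,eip} for the definition of $\vtc$. Its unary numbers form a cut $\ML\subseteq\MZ_{\ge0}$, on which $2^n$ is
defined and which contains the bit length $\len x$ of every integer. Induction and overspill on $\ML$ hold for
\emph{$\tc$ formulas}, which are built from $\tc$ functions using bounded quantifiers over~$\ML$. The theory has iterated
sums and products of integers~\cite{imul}, and hence of polynomials (evaluate them at a large power of~$2$). It proves
open induction \cite{iopen,imul}. Thus $\MZ$ is an IP of $\rcl\MQ$ for every admissible model.

An $E_1$ formula is an open formula of ordered rings preceded by bounded existential quantifiers; $U_1$ is the dual
class. Parameters are always allowed. The theory $\ie$ has induction for $E_1$ formulas. We use the following facts (see
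Wilmers~\cite{wil}). Nonempty bounded $E_1$-definable sets have least and largest elements. Consequently, we have
overspill: an $E_1$ formula true on $\N$ holds for arbitrarily small nonstandard numbers, and a $U_1$ formula true on a
proper cut holds for all numbers up to some element above the cut. The ring $\MZ$ is a B\'ezout domain, and in particular
integrally closed. Divisibility and the graph of $x\bmod y$ are both $E_1$ and~$U_1$.

A positive integer is \emph{round} if it is divisible by every $n\in\N_{>0}$. An admissible model has round numbers below
any nonstandard number, as its additive reduct is recursively saturated \cite{wil,eip}.

Let $\RR_e$ be the ordered field of reals expanded with the function $e(x)$ equal to $e^x$ on $[0,1]$ and to $0$
elsewhere, and let $T_e$ be its theory. It is o-minimal and polynomially bounded, and the definable closure $\dcl A$ of
any subset of a model is an elementary substructure. We quote four results about it.

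\begin{Thm}[Wilkie \cite{wilkie}]\label{thm:wilkie}
$T_e$ is model complete. Thus, every formula $\theta(\vec y)$ is equivalent to one of the form
$\exists\vec x\in[0,1]^m\,\psi(\vec y,\vec x,e(\vec x))$, where $\psi$ is a formula of ordered rings.
\end{Thm}

\begin{Thm}[valuation inequality; Wilkie \cite{wilkie}, van den Dries \cite{vdd}]\label{thm:val}
Let $N\preceq N'=\dcl(N\cup\{b\})$ be models of $T_e$ with $\st N'\ne\st N$. Then every additive class of $N'$ meets~$N$.
\end{Thm}

\begin{Thm}[Gabrielov \cite{gab}; see also \cite{gv}]\label{thm:gab}
Let $X\subseteq\RR^m$ be defined by a Boolean combination of polynomial inequalities in
$x_1,\dots,x_m,e^{x_1},\dots,e^{x_m}$. Then the closure of $X$ has a definition of the same form, which can be found by
an algorithm that accesses the real coefficients only through arithmetic operations and comparisons.
\end{Thm}

This is a special case of a theorem on semi-Pfaffian sets. The algorithm replaces the exponentials with Taylor
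polynomials of explicitly bounded degree; it needs no oracle for the solvability of exponential systems.

\begin{Thm}[Ressayre \cite{ress}; see also \cite{dmm}]\label{thm:ress}
Let $R\vDash T_e$, and let $\exp\colon\p{R,+,<}\to\p{R_{>0},\cdot,<}$ be an isomorphism that agrees with $e$ on $[0,1]$
and satisfies $x>n^2\to\exp(x)>x^n$ for all $n\in\N_{>0}$. Then $\p{R,\exp}\equiv\p{\RR,e^x}$.
\end{Thm}

\section{Exponentials from groups of powers}\label{sec:glue}

Let $\sM$ be admissible. We first isolate the properties that we need from the set $E[\MZ]$. If $G$ is a $\Z$-group with
least positive element $1_G$, let $\res g\in\widehat\Z$ record the residues of $g\in G$ modulo standard numbers:
$\res g\equiv l\pmod m$ iff $g-l1_G\in mG$.

\begin{Def}\label{def:pow}
A \emph{group of powers} for $\sM$ is a subgroup $P\subseteq\MQ_{>0}$ such that:
\begin{enumerate}
\item $2\in P$, and all elements $u\ge1$ of $P$ are in~$\MZ$.
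\item For every integer $x\ge1$, there is $u\in P$ with $u\le x<2u$.
\item $\res[\MZ\cap[0,b]]=\res[\MZ]=\res[P]=\res[P\cap[1,b]]$ for every nonstandard~$b>0$.
\end{enumerate}
\end{Def}

Conditions (i) and (ii) imply that in any real-closed field with IP $\MZ$, every positive element is uniquely a product of
an element of $P$ and an element of $[1,2)$. In particular, $P$ is a multiplicative $\Z$-group with $1_P=2$, so (iii)
makes sense.

\begin{Exm}\label{exm:pow}
Suppose that $P$ satisfies (i) and~(ii), and $P=D\cdot2^I$, where $D$ is a divisible group, $I\ne\Z$ is a nonzero convex
subgroup of~$\MZ$, and $i\mapsto2^i$ is an ordered group isomorphism of $I$ onto a convex subgroup of~$P$. Then (iii)
holds: we have $\res(u2^i)=\res i$ for $u\in D$, and $\res z=\res(z\bmod\mu)$ for any $z\in\MZ$ and round~$\mu$. In
particular, if $\sM\vDash\vtc$, then $\{2^{\pm i}:i\in\ML\}$ is a group of powers.
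\end{Exm}

The next lemma combines Kuhlmann's construction of exponentials on countable fields~\cite{kuh} with a treatment of
congruences; compare \cite[Thm.~6.4]{eip}.

\begin{Lem}\label{lem:iso}
Assume that $\sM$ is countable, $R=\rcl\MQ$ is recursively saturated, and $P$ is a group of powers. Then there is an
isomorphism $f\colon\p{\MZ,+,<}\to\p{P,\cdot,<}$ such that $x\ll f(x)$ for all nonstandard $x>0$.
\end{Lem}
\begin{proof}
Put $G_1=\MZ$ and $G_2=P$, and let $\Delta_i$ be the set of classes of $G_i$ above $[1_{G_i}]$. Both $\Delta_i$ are dense
orders without endpoints. For $\Delta_1$, use $\sqrt x$, $\sqrt{xy}$, and $x^2$. For $\Delta_2$, use the recursive
saturation of $R$ and round to~$P$. Sending the additive class of $x$ to its multiplicative class gives a nondecreasing
surjection $\lambda\colon\Delta_1\to\Delta_2$.

We construct an order isomorphism $\sigma\colon\Delta_1\to\Delta_2$ with $\sigma\delta>\lambda\delta$ by back and forth.
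Let $\delta_-<\delta_+$ be the neighbours, where they exist, of the position to be filled in the current finite domain.
Given $\delta$, choose $\sigma\delta$ between $\max\{\sigma\delta_-,\lambda\delta\}$ and $\sigma\delta_+$; this is possible
as $\lambda\delta\le\lambda\delta_+<\sigma\delta_+$. Given $\delta'\in\Delta_2$, we need $\delta\in(\delta_-,\delta_+)$
with $\lambda\delta<\delta'$. If $\delta_-=[x]$, any such $\delta\le[x^2]$ works, as $\lambda\delta=\lambda\delta_-$. If
there is no $\delta_-$, any sufficiently small $\delta$ works.

Write both groups additively. Fix a positive representative $e_\delta$ of each $\delta\in\Delta_i$, and for $[g]=\delta$,
put $\lc g=\sup\{q\in\Q:qe_\delta<g\}$. On each class, the range of $\lc$ is $\st R\smallsetminus\{0\}$. This is clear for
$G_1$. For $G_2$, consider the recursive set of conditions
\[q<x\to u^q\le v,\qquad x<q\to v\le u^q\qquad(q\in\Q),\]
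where $u=e_\delta$. By recursive saturation, we can solve it in $R$ for $x$ given $v\in\delta$, and for $v$ given a
finite~$x$. In the latter case, we round $v$ to~$P$.

We now go back and forth with finite lists $g_1,\dots,g_n\in G_1$ and $h_1,\dots,h_n\in G_2$ such that
\[[h_j]=\sigma[g_j],\qquad\lc h_j=\lc g_j,\qquad\res h_j=\res g_j,\]
and the numbers $\lc g_j$ belonging to any one class are $\Q$-linearly independent. The class and the sign of a rational
linear combination are then determined by its terms of the highest class. Hence $1_{G_1}\mapsto1_{G_2}$, $g_j\mapsto h_j$
defines an ordered isomorphism of the $\Q$-spans $V_1\to V_2$ that acts as $\sigma$ on classes in $\Delta_1$. As the
residues agree, it maps $V_1\cap G_1$ onto $V_2\cap G_2$.

Given $g\in G_1\smallsetminus V_1$, take an element of $g+V_1$ of the least possible class, and let $g_{n+1}\in G_1$ be a
nonzero integer multiple of it. Its class is in $\Delta_1$, and minimality ensures the independence condition. Choose
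$h\in G_2$ with $[h]=\sigma[g_{n+1}]$ and $\lc h=\lc g_{n+1}$. By Definition~\ref{def:pow}(iii), we can add to $h$ an
element of a smaller class so that the sum $h_{n+1}$ has the right residues. The other direction is symmetric.

In the limit we obtain $f$. The inequality $\sigma>\lambda$ says that $x\ll f(x)$.
\end{proof}

\begin{Cor}\label{cor:glue}
Under the assumptions of Lemma~\ref{lem:iso}, every model $R'\vDash T_e$ with IP $\MZ$ carries a function $E$ that makes
it a model of $\Texp$ with exponential IP~$\MZ$.
\end{Cor}
\begin{proof}
Let $e(\ell)=2$. As in \cite{eip,teip}, we treat integer and fractional parts separately: put
$E(x)=f(\fl x)\,e(\ell\{x\})$. On any interval with standard endpoints, $E$ has the same definition as $2^x$ has in
$\RR_e$. In particular, it maps $[0,1)$ increasingly onto $[1,2)$, and $E(x+y)=E(x)E(y)$ for $x,y\in[0,1)$. It follows
that $E$ is an isomorphism $\p{R',+,<}\to\p{R'_{>0},\cdot,<}$, and $E[\MZ_{\ge0}]\subseteq\MZ$. For the same reason,
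$\exp(x)=E(x/\ell)$ agrees with $e$ on $[0,1]$ and satisfies the inequalities of Theorem~\ref{thm:ress} for finite~$x$.
For infinite $x$, they follow from $\fl x\ll f(\fl x)$.
\end{proof}

It remains to find groups of powers for models of $\ie$, to prove recursive saturation, and to construct~$e$.

\section{Pell equations in $\ie$}\label{sec:pell}

Let $\sM\vDash\ie$. Pell equations were used in this theory by Kaye~\cite{kaye}; we derive what we need directly. For an
integer $a\ge3$, let $\alpha\in\rcl\MQ$ be the root of $t^2-at+1$ that lies in $(a-1,a)$. As $\MZ$ is integrally closed,
$\alpha\notin\MQ$. The positive elements of $\MZ[\alpha]$ of norm $1$ form a group
\[G_a=\{y\alpha-z>0:y,z\in\MZ,\ y^2-ayz+z^2=1\}.\]
Write $y(\eta)$ for the coordinate $y$ of $\eta\in G_a$. Since $\eta-\eta^{-1}=y(\eta)(\alpha-\alpha^{-1})$, the function
$y$ is strictly increasing, and $\alpha$ is the least element of $G_a$ above~$1$. Both coordinates of $\eta\ge1$ are
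bounded by $\eta$ in absolute value. Thus, quantifiers over $G_a\cap[1,X]$ are bounded quantifiers, and nonempty
$E_1$-definable subsets of $G_a\cap[1,X]$ have least and largest elements. Polynomial inequalities between elements of
such groups are open conditions on their coordinates and on~$a$, by quantifier elimination for real-closed fields.

If $q=ab-b^2-1>0$, then $\alpha\mapsto b$ defines a ring homomorphism $\MZ[\alpha]\to\MZ/q\MZ$. Let $r_b(\eta)\in[0,q)$
represent the image of~$\eta$. This way of obtaining powers goes back to J.~Robinson~\cite{rob}.

\begin{Lem}\label{lem:small}
If $\sM$ is unbounded, then for every $X$ there are a nonstandard $\nu$ and a bounded function $b^i$ on
$[1,X]\times[0,\nu]$ with an $E_1$ graph such that $b^0=1$ and $b^{i+1}=b\cdot b^i$.
\end{Lem}
\begin{proof}
We may assume $X\ge2$. Fix $a\gg X$, and put $\iota(\eta)=y(\eta)\bmod(a-2)$. For $j\in\N$ and $1\le b\le X$, we have
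$\iota(\alpha^j)=j$ and $r_b(\alpha^j)=b^j$. Consider the following $U_1$ property of~$A$: for all
$\eta,\zeta\in G_a\cap[1,A]$ and $1\le b\le X$,
\[\eta<\zeta\to\iota(\eta)<\iota(\zeta),\qquad\iota(\eta\alpha)=\iota(\eta)+1,\qquad r_b(\eta\alpha)=b\,r_b(\eta).\]
It holds if $A\le a^n$ for some $n\in\N$, as then $G_a\cap[1,A]$ consists of standard powers of~$\alpha$. By overspill, it
holds for some $A\gg a$. Let $\nu$ be the value of $\iota$ at the largest element of $G_a\cap[1,A]$. Then $\iota$ is a
bijection of this set onto $[0,\nu]$: the largest $\eta$ with $\iota(\eta)\le i$ has $\iota(\eta)=i$. Put
$b^i=r_b(\iota^{-1}(i))$.
\end{proof}

By induction on $i$, any two such functions agree on their common domain. We say that $b^i$ is \emph{defined} if it is
given by one of them. The usual laws of powers, including monotonicity with respect to $\le$ and divisibility, follow by
induction whenever the powers involved are defined.

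Next we study the fixed group $G=G_6$, whose least element above $1$ is $\ep_0=3+2\sqrt2$. The integer
$t(\eta)=\eta+\eta^{-1}$ satisfies $t(\eta)^2=32y(\eta)^2+4$, hence it is twice an odd number. For $\eta>1$,
\begin{equation}\label{eq:double}
y(\eta^2)=t(\eta)y(\eta),\qquad t(\eta^2)<t(\eta)^2,\qquad y(\eta)\le\eta<t(\eta)\le6y(\eta).
\end{equation}
For $n\ge1$, let $H_n=\{\eta\in G:n\mid y(\eta)\}$. This is a subgroup, being the intersection of $G$ with the ring
$\MZ+n\MZ\ep_0$, which is closed under conjugation. If $H_n\ne\{1\}$, let $\delta_n$ be its least element above~$1$.

Following \cite{teip}, $n\ge1$ is \emph{oddless} if it has no odd divisor greater than~$1$. This is a $U_1$ property. By
the B\'ezout property, oddless numbers are coprime to odd numbers, closed under products and divisors, and linearly
ordered by divisibility.

\begin{Lem}\label{lem:H}\
\begin{enumerate}
\item If $\delta_n\in H_m$, then $H_n\subseteq H_m$.
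\item If $y(\eta)$ is even, then $\eta$ is a square in~$G$.
\item If $n$ is oddless, then $H_{2n}=\{\eta^2:\eta\in H_n\}$. Thus $\delta_{2n}=\delta_n^2$ if either is defined.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): If $\eta$ were the least element of $H_n\smallsetminus H_m$ above~$1$, then $\eta/\delta_n$ would be a smaller one.

(ii): We may assume $\eta\ge1$. If $\zeta\in G$ is largest with $\zeta^2\le\eta$, then $\eta/\zeta^2\in\{1,\ep_0\}$. But
$\eta,\zeta^2\in H_2$ and $\ep_0\notin H_2$.

(iii) follows from (ii) and \eqref{eq:double}, as $t(\eta)/2$ is coprime to~$n$.
\end{proof}

\begin{Lem}\label{lem:oddless}
For every $X$, there is an oddless $N$ such that $H_N\cap(1,X]=\varnothing$.
\end{Lem}
\begin{proof}
Assume not. Then all oddless numbers are at most~$X$. For $a\ge4$, write $r$ for the function $r_2$ on $G_a$, whose
modulus is $2a-5$. We have $r(\eta)>0$, and $r(\eta\alpha)=2r(\eta)$ if $r(\eta)<a-2$. Let $\fii(a)$ be the $E_1$ formula
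\[\exists\eta\in G_a\cap[1,X]\ \ r(\eta)\ge a-2.\]

\emph{If $\fii(a)$, there is an oddless $n\ge a-2$.} Let $\eta$ be the least witness. Then $r(\eta)$ is oddless, since
there cannot be a least $\zeta\in G_a\cap[1,\eta]$ such that $r(\zeta)$ is not oddless.

\emph{If there is an oddless $N\ge2a^2$, then $\fii(a)$.} Take the largest $\eta\in G_a\cap[1,X]$ for which there is
$\ep\in G$ such that
\[\ep>1,\qquad\eta\ep\le X,\qquad N\mid r(\eta)y(\ep).\]
Our assumption says that $\eta=1$ qualifies. Suppose that $r(\eta)<a-2$. Then $N\nmid r(\eta)$, hence $y(\ep)$ is even,
and $\ep=\zeta^2$ for some $\zeta\in G$. By \eqref{eq:double}, $N$ divides $2r(\eta)y(\zeta)=r(\eta\alpha)y(\zeta)$. Thus
$\zeta\ge y(\zeta)\ge N/2a\ge a>\alpha$, and $\eta\alpha\zeta\le\eta\ep\le X$. This means that $\eta\alpha$ qualifies as
well, a contradiction.

The two implications give $\fii(4)$ and $\fii(a)\to\fii(a+1)$: use $N=32$ and $N=32n^2$, respectively. By induction,
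$\fii(a)$ holds for all $a\ge4$. Hence there are oddless numbers above~$X$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:dense}
Every model of $\ie$ has a subset $W\subseteq\MZ_{\ge6}$ such that:
\begin{enumerate}
\item $W$ is linearly ordered by divisibility.
\item For every integer $x\ge6$, there is $w\in W$ with $w\le x<w^3$.
\item For every $w\in W$ and integer $1\le x\le w$, there is $d\mid w$ with $d\le x<6d$.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $w_n=y(\delta_n)$, and let $W$ consist of the $w_n$ for oddless $n\ge2$ such that $H_n\ne\{1\}$. Its least element is
$w_2=6$.

(i): If $n\mid n'$, then $\delta_{n'}\in H_n\subseteq H_{w_n}$ by Lemma~\ref{lem:H}(i).

(ii): Take $N$ from Lemma~\ref{lem:oddless} for $X=6x$. Let $n$ be the largest divisor of $N$ such that $H_n$ contains an
$\ep>1$ with $y(\ep)\le x$. Then $n\ne N$, so $2n\mid N$, and $w_n\le x<w_{2n}\le6w_n^2$ by \eqref{eq:double}. Since
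$x\ge w_2$, we have $n\ge2$, and $6w_n^2\le w_n^3$.

(iii): Let $w=w_n$. We claim that \emph{every $\ep>\ep_0$ with $y(\ep)\mid w$ is a square in $G$}. Put $m=y(\ep)>1$, so
that $\ep=\delta_m$. We have $H_n\subseteq H_m$ and $\ep_0\in H_1\smallsetminus H_m$. Let $k$ be the largest divisor of $n$
such that $H_k\smallsetminus H_m$ meets $(1,\delta_n]$. Then $2k\mid n$, and by Lemma~\ref{lem:H}, $\delta_k\notin H_m$
and $\delta_k^2=\delta_{2k}\in H_m$. Divide $\delta_k$ by the largest element of $H_m$ below it. The quotient $\zeta$
satisfies $1<\zeta<\ep$ and $\zeta^2\in H_m$, which forces $\zeta^2=\ep$. This proves the claim.

Now let $\ep>1$ be the least element of $G$ for which there is $d\ge1$ such that
\[d\,y(\ep)\mid w,\qquad d\le x<d\,t(\ep).\]
This is an $E_1$ condition, and $\delta_n$ satisfies it with $d=1$. If $\ep>\ep_0$, then $\ep=\zeta^2$. By
\eqref{eq:double}, $\zeta$ satisfies the condition with $d$ if $x<d\,t(\zeta)$, and with $d\,t(\zeta)$ otherwise.
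Therefore $\ep=\ep_0$, and $t(\ep)=6$.
\end{proof}

\section{Groups of powers in models of $\ie$}\label{sec:powers}

Let $\sM\vDash\ie$ be unbounded, and $R=\rcl\MQ$. In this section, classes refer to the multiplicative group $R_{>0}$.
Fix $W$ as in Theorem~\ref{thm:dense}, fix a nonstandard $\kappa$ such that $2^{\kappa^2}$ is defined, and put
$g=2^\kappa$. Genuine powers of~$2$ will take care of the convex subgroup $C\subseteq R_{>0}$ generated by~$g$. We look
for a complement of $C$ whose elements above $1$ are integers.

Let $\mathcal D$ be the group of those $x\in\MQ_{>0}$ that have $n$th roots in $\MQ$ for all $n\in\N_{>0}$. It is a
$\Q$-linear space, and it contains every defined power with a round exponent. For $x,y\in\MQ_{>0}$, we write $x\mid y$ if
$y/x\in\MZ$, and $x\lll y$ if $x^n\mid y$ for all $n\in\N$. Since $\MZ$ is integrally closed, divisibility on $\mathcal D$
is preserved by positive rational powers.

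A \emph{block} is a defined power $w^\nu$, where $w\in W$ and $\nu$ is round. Standard roots of blocks are blocks.

\begin{Lem}\label{lem:block}
Let $s$ be a block, and let $y\in R$ satisfy $1\le y\ll s$.
\begin{enumerate}
\item There is an integer $v\in\mathcal D$ such that $v\lll s$ and $v\le y\le gv$.
\item If $y$ is infinite, there is a block $s'\lll s$ with $[s']=[y]$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $s=w^\nu$. Choose a round $\mu$ so small that $\mu/\nu$ is infinitesimal, $(w^3)^\mu$ is defined, $6^\mu\le g$, and in
case~(ii), $6^\mu\le y$. Let $j\in[0,\nu]$ be the largest multiple of $\mu$ with $w^j\le y$. As $y\ll s$, the ratio $j/\nu$
is infinitesimal. Hence $y<w^{j+\mu}\lll s$. Let $z\in[1,w)$ be the largest integer with $w^jz^\mu\le y$.

(i): Take $d\mid w$ with $d\le z<6d$, and put $v=w^jd^\mu$. Then $v\mid w^{j+\mu}$ and
$v\le y<w^j(z+1)^\mu\le6^\mu v$.

(ii): If $j>0$, take $s'=w^j$. Otherwise $z\ge6$, and there is $w'\in W$ with $w'\le z<w'^3$. Then $w'\mid w$, so
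$s'=w'^\mu$ divides $w^\mu$, and $s'\le y<s'^3$.
\end{proof}

Call $u\in\mathcal D$ \emph{rich} if $g\lll u$ and there is a block $s\mid u$ with $[s]=[u]$. Rich elements are
nonstandard integers. If $u$ is rich, we say that $x\in\mathcal D$ has \emph{order $r\in\RR$ over $u$} if
$u^q\mid x\mid u^{q'}$ for all rationals $q<r<q'$. The following properties are immediate.
\begin{itemize}
\item The elements that have an order over $u$ form a subspace of $\mathcal D$, on which the order is $\Q$-linear.
\item Integers $x\in\mathcal D$ with $x\lll u$ have order~$0$, and elements of order~$0$ have class smaller than $[u]$.
\item If $x$ has a nonzero order over $u$, then $x$ or $x^{-1}$ is rich.
\end{itemize}

\begin{Thm}\label{thm:pow}
Every countable unbounded model of $\ie$ has a group of powers.
\end{Thm}
\begin{proof}
Call a subspace $D\subseteq\mathcal D$ rich if all its elements above $1$ are rich. On such a space, divisibility
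coincides with~$\le$. Thus, if $u,x\in D$, $u>1$, and $[x]\le[u]$, then $x$ has an order over~$u$, which is $0$ when
$[x]<[u]$.

We claim that for every finite-dimensional rich $D$ and $y\in R_{>0}$, there is a finite-dimensional rich
$D'\supseteq D$ such that $y\in D'C$. Assume $y\notin DC$. We may replace $y$ with an element of $yD$ of the least class,
and invert it if necessary. Then $g\ll y$. We will find $v\in\mathcal D$ with $v\le y\le gv$ such that every
\[x=v^qu\qquad(q\in\Q\smallsetminus\{0\},\ u\in D)\]
has a nonzero order over some rich element. Then $D'=Dv^\Q$ is as required. Notice that $[x]\ge[y]$ by the choice of~$y$.
We write $\bar u=\max\{u,u^{-1}\}$.

\paragraph{Case 1:} Some $u_0\in D$ has $[u_0]=[y]$. We may assume $u_0>y$. Let $s\mid u_0$ be a block of the same class.
For every standard $n>0$, $u_0$ is the $n$th power of an integer. By overspill, $u_0=b^n$ for some $b$ and a nonstandard
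$n$ so small that $b^{n^2}$ is defined. Choose a round $\mu$ with $\mu/n$ infinitesimal, and let $j\le n$ be the largest
multiple of $\mu$ with $b^j\le y$. Then $b^j\in\mathcal D$ has order $\st(j/n)$ over~$u_0$, and $1\le y/b^j<b^\mu\ll s$.
Lemma~\ref{lem:block}(i) gives $v_1\lll s$ such that $v=b^jv_1$ satisfies $v\le y\le gv$. This $v$ has an order over $u_0$.

If $[u]\le[u_0]$, then $x$ has an order over $u_0$, which is nonzero as $[x]\ge[u_0]$. If $[u]>[u_0]$, then $u_0$, and
hence $v$, has order $0$ over $\bar u$. Thus $x$ has order $\pm1$ over~$\bar u$.

\paragraph{Case 2:} No element of $D$ has class $[y]$. Let $u_->1$ be an element of $D$ of the largest class below $[y]$,
or $u_-=g$ if there is none. Let $u_+>1$ be an element of $D$ of the least class above $[y]$, and let $s\mid u_+$ be a
block of the same class. If there is no such $u_+$, we ignore the conditions on $u_+$ below, and take any block $s\gg y$;
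it exists by Theorem~\ref{thm:dense}(ii) and Lemma~\ref{lem:small}.

We have $u_-\ll y$ and $u_-\lll u_+$. By overspill, there is a nonstandard $n$ with $u_-^n\le y$ and $u_-^n\mid u_+$. Put
$v_0=u_-^\mu$, where $\mu$ is round and $\mu/n$ is infinitesimal. Then $u_-\lll v_0\lll u_+$ and $v_0\ll y$.
Lemma~\ref{lem:block}(ii) gives a block $s'\lll s$ of class $[y]$. Passing to a root, we may assume $s'^2\le y$, so that
$v_0s'\le y$. Finally, Lemma~\ref{lem:block}(i) gives $v_1\lll s$ such that $v=v_0s'v_1$ satisfies $v\le y\le gv$.

The factors $v_0$ and $s'$ ensure that $v$ is rich. Moreover, $u_-$ and $v$ satisfy $u_-\lll v$, and $v$ has order $0$
over $u_+$. If $[u]<[y]$, then $u$ has order~$0$ over~$v$, so $x$ has order $q$ over~$v$. If $[u]>[y]$, then $v$ has order
$0$ over~$\bar u$, so $x$ has order $\pm1$ over~$\bar u$. This proves the claim.

\medskip
Starting from $\{1\}$ and enumerating $R_{>0}$, we obtain a rich space $D$ with $DC=R_{>0}$. Let $I$ be the convex
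subgroup of $\MZ$ generated by~$\kappa$, and put $P=D\cdot2^I$. Every $y\in C$ satisfies $2^i\le y<2^{i+1}$ for some
$i\in I$, which gives condition (ii) of Definition~\ref{def:pow}. If $u\in D$ and $u>1$, then $g\lll u$, so $u2^i$ is a
nonstandard integer for every $i\in I$. This gives~(i), and shows that $2^I$ is convex in~$P$. Condition (iii) follows by
Example~\ref{exm:pow}.
\end{proof}

\section{Recursive saturation of real-closed fields}\label{sec:sat}

To realize a recursive type by overspill, we need one formula that handles polynomials of all standard degrees. In $\ie$,
the problem is to evaluate them, as we cannot verify all steps of a computation by an $E_1$ formula. In $\vtc$,
evaluation is easy, and the problem is to approximate their roots.

We begin with $\ie$, where we will evaluate an arbitrary polynomial using a fixed number of powers and divisions. The
following lemma about standard numbers encodes its coefficients. It was suggested by the results of Nguyen and
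Pak~\cite{np} on fluctuations of lattice point counts.

\begin{Lem}\label{lem:hist}
For any $m\ge1$ and $c_0,\dots,c_{m-1}\in\N$, there are $h,k,d\in\N_{>0}$ and $l,c\in\N$ such that
\[\bigl|\{j<l:\fl{(h+jk)/d}\equiv i\pmod m\}\bigr|=c+c_i\qquad\text{for all }i<m.\]
\end{Lem}
\begin{proof}
If all $c_i$ are $0$, take $l=0$. Given a solution, we show how to increase one $c_{i_0}$ by~$1$. Let $d'$ be a large
power of $m+1$. Choose $h'\equiv i_0\pmod m$, and $k'=mp$ with $p\equiv1\pmod{m+1}$, so that $h'/d'$ and $k'/d'$ are
slightly larger than $h/d$ and $k/d$, respectively. The first $l$ integer parts are then unchanged.

Since $p$ is coprime to $d'$, the next $d'$ numbers $h'+jk'$ run modulo $md'$ through all residues congruent to $i_0$
modulo~$m$, once each. As $d'\equiv1\pmod m$, the interval $[id',(i+1)d')$ contains $(d'-1)/m$ of these residues if
$i\ne i_0$, and one more if $i=i_0$. Thus $l'=l+d'$ works.
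\end{proof}

Let $\sM\vDash\ie$ be unbounded. A family of relations indexed by standard numbers is \emph{uniform} if a single $E_1$
formula defines each of them when its index is substituted. A family of functions is uniform if their graphs are uniform
and their values have a common bound in~$\sM$. Such families can be composed.

Every recursive function $\N^n\to\N$ has an $E_1$ definition in $\sM$ that is correct on standard inputs. Indeed, its graph
is Diophantine by the MRDP theorem. By $U_1$ overspill, the Diophantine definition remains single-valued when all its
variables are bounded by a suitable nonstandard number. Consequently, uniform families are closed under recursive
reindexing, and under disjunctions over recursively given finite sets of indices.

\begin{Lem}\label{lem:eval}
Let $\sM\vDash\ie$ be unbounded, $n\in\N$, and $X\in\MZ_{>0}$. The following families are uniform on $[-X,X]^n$:
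\begin{enumerate}
\item the functions given by polynomials $F\in\Z[x_0,\dots,x_{n-1}]$;
\item the relations given by open formulas $\fii(x_0,\dots,x_{n-1})$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Shift the variables by $X$, which we treat as an extra variable, and separate positive and negative coefficients.
After enlarging~$X$, we may thus assume $F\in\N[\vec x]$ and $0\le x_j\le X$. Fix $B$ and $Y$ with $2X\ll B\ll Y$. The
standard powers of $B$ and $Y$ are uniform by Lemma~\ref{lem:small}.

First, let $p=\sum_{i<m}c_it^i\in\N[t]$. Numbers $h,k,d,l,c$ as in Lemma~\ref{lem:hist} can be found recursively. Put
$e_j=\fl{(h+jk)/d}$. Then
\begin{align*}
S_0&:=Y^h(Y^{kl}-1)/(Y^k-1)=\textstyle\sum_{j<l}Y^{h+jk},\\
S_1&:=S_0\bmod(Y^d-B)=\textstyle\sum_{j<l}B^{e_j}Y^{(h+jk)\bmod d},\\
S_2&:=S_1\bmod(Y-1)=\textstyle\sum_{j<l}B^{e_j},\\
S_3&:=S_2\bmod(B^m-1)=p(B)+c\,(B^m-1)/(B-1).
\end{align*}
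In each of the last three lines, the right-hand side is congruent to the previous number, and it is smaller than the
modulus because $2\ll B\ll Y$. Hence the values $p(B)$ are uniform.

Now let $r\in\N$ exceed the degree of~$F$, and for $j\le n$, put
\[F_j=F(B,B^r,\dots,B^{r^{j-1}},x_j,\dots,x_{n-1}).\]
Then $F_n=p(B)$ for a polynomial $p$ computable from~$F$. For $j<n$, we have $0\le F_j\le(2X)^sB^{r^j-1}$ for some
$s\in\N$, hence $F_j=F_{j+1}\bmod(B^{r^j}-x_j)$. We thus obtain $F_0=F(\vec x)$ by $n$ further divisions.

(ii): On integers, $F>0$ is equivalent to $2F-1>0$, and $F\ge0$ to $2F+1>0$. Passing to a disjunctive normal form, it
suffices to treat conjunctions $\bigwedge_{i<m}A_i>0$, where $m\ge1$ and the polynomials $A_i$ take only odd values. We
use a version of the relation-combining polynomial of Matiyasevich and Robinson~\cite{mr}. Put $V=1+\sum_iA_i^2$ and
\[J(\vec x,y)=\prod_{\sigma\in\{\pm1\}^m}\Bigl(y-\sum_{i<m}\sigma_iV^i\sqrt{A_i}\Bigr)\in\Z[\vec x,y].\]
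Since $1\le\sqrt{\abs{A_i}}\le V-1$, every nonempty signed sum of distinct terms $V^i\sqrt{\abs{A_i}}$ has absolute value
at least~$1$. If some $A_i<0$, then no root of $J(\vec x,\cdot)$ is real, so $J>0$ for all~$y$. Otherwise the roots are
real, simple, at least $2$ apart, and bounded by~$V^m$, so $J<0$ at an integer between the two largest ones. Thus, the
conjunction is equivalent to $\exists y\in[-X',X']\,J(\vec x,y)<0$ for a fixed $X'\gg2X$, and we apply~(i).
\end{proof}

For $\vtc$, we use Bernoulli's method, which approximates a dominant root by the ratio of consecutive terms of a linear
recurrence. The point is that a standard change of variable makes the desired root dominant.

\begin{Lem}\label{lem:roots}
Let $\sM\vDash\vtc$ be nonstandard, $\vec a\in\MZ$, and $F=\rcl\Q(\vec a)$. There is a $\tc$ function
$\rho\colon\ML\to\MQ$, with parameters, such that for every $\xi\in F$ there is $k\in\N$ for which
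$\abs{\rho(k)-\xi}$ is smaller than all positive elements of~$F$.
\end{Lem}
\begin{proof}
Let $K\subseteq\MQ$ be the field generated by $\vec a$ and the numbers $2^{\fl{\len(A(\vec a))/m}}$ for
$A\in\Z[\vec x]$ and $m\in\N_{>0}$. Its elements are denoted by standard expressions (quotients of polynomials in the
generators), which can be evaluated by one $\tc$ function. Every nonzero $x\in F$ is within a standard factor of an
element of~$K$. Indeed, two nonzero terms of a polynomial equation for $x$ over $\Z[\vec a]$ must be within a standard
factor of each other, so some $x^m$ is within a standard factor of some $A(\vec a)/A'(\vec a)$. Also, $\rcl K$ is bounded
by standard powers of $2+\sum_i\abs{a_i}$, so we can fix $N\in\ML$ with $2^N>\rcl K$.

Given $\xi\in F$, let $E'\subseteq F(i)$ be a finite Galois extension of $\Q(\vec a)$ containing $\xi$ and $i=\sqrt{-1}$.
Put $E=E'\cap F$, so that $E'=E(i)$. Let $\tau_1=\mathrm{id},\tau_2,\dots,\tau_d$ be the embeddings $E\to E'$ over
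$\Q(\vec a)$.

For each $j>1$, there is a nonzero $x_j\in E$ such that $\tau_j(x_j)/x_j-1$ is not infinitesimal. Otherwise, extend
$\tau_j$ to an automorphism $\tau$ of $E'$ fixing~$i$, say of order~$m$. Considering real and imaginary parts,
$\tau(x)/x-1$ is infinitesimal for all nonzero $x\in E'$. Take $x=\tau(y)-y\ne0$. Then $\sum_{l<m}\tau^l(x)/x$ is both $0$
and infinitely close to~$m$, which is absurd.

Choose $m_j\in K$ within a standard factor of~$x_j$, and put
\[\gamma_l=\sum_{j>1}c_j\,\tau_l(x_j)/m_j\qquad(1\le l\le d),\]
where $\vec c\in\Q^{d-1}$. For each $l>1$, the vectors $\vec c$ that make $\gamma_l-\gamma_1$ infinitesimal form a proper
subspace. We take $\vec c$ outside all these subspaces. As $\gamma_1$ is real and finite, there are $q,z\in\Q$ such that
$0<\abs{\gamma_1-z}\le q/2$, and $\abs{\gamma_l-z}\ge4dq$ for $l>1$. Put $\beta_l=q/(\gamma_l-z)$, $\beta=\beta_1$, and
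\[f(t)=\prod_{l=1}^d(1-\beta_lt)=(1-\beta t)\Bigl(1+\sum_{j\ge1}g_jt^j\Bigr).\]
Then $\abs\beta\ge2$ and $\sum_j\abs{g_j}2^j\le(1+\frac1{2d})^d-1\le1$. The Galois group of $E'K$ over $K$ permutes the
embeddings $\tau_l$, and the $\beta_l$ accordingly. Hence $f\in K[t]$. An automorphism that fixes $\beta$ is the identity
on~$E$, hence $\xi=p(\beta)$ for some $p\in K[t]$.

Let $u_0,\dots,u_N\in\MQ$ be the initial coefficients of the power series $1/f$, computed in $\sM$ from
$\sum_{n\le N}(1-f)^n$, and let $u_n=0$ for $n<0$. The numbers $v_n=u_n-\beta u_{n-1}$ satisfy $v_0=1$ and
$v_n=-\sum_jg_jv_{n-j}$ for $0<n\le N$. It follows by induction on $n\le N$ that
\[\abs{u_n-\beta u_{n-1}}\le2^{-n},\qquad\abs{u_n}\ge1.\]
This induction is available: $\beta$ is algebraic over $\MQ$, so by quantifier elimination, these conditions are open
formulas in $u_n$, $u_{n-1}$, $2^n$, and integer parameters. We get $\abs{u_N/u_{N-1}-\beta}\le2^{-N}$. Therefore
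$\abs{p(u_N/u_{N-1})-\xi}\le c2^{-N}$ for some $c\in\rcl K$, which is less than every positive element of~$F$.

It remains to define $\rho(k)=p(u_N/u_{N-1})$ if $k$ codes expressions for the coefficients of a pair of polynomials
$f,p\in K[t]$, and $\rho(k)=0$ if this makes no sense.
\end{proof}

\begin{Thm}\label{thm:sat}
If $\sM$ is admissible, then every real-closed field $R$ with IP $\MZ$ is recursively saturated.
\end{Thm}
\begin{proof}
Let $\Gamma=\{\fii_t(x,\vec a):t\in\N\}$ be recursive and finitely satisfiable. We may assume that the $\fii_t$ are open,
and $\fii_{t+1}$ implies $\fii_t$. The field $F=\rcl\Q(\vec a)$ has finite transcendence degree, hence only finitely many
multiplicative classes. As $\sM$ is unbounded, there is an integer $D>F$.

Assume first that $\vec a\in\MZ$. If some $\fii_t$ has finitely many solutions, one of them realizes~$\Gamma$. Otherwise,
each $\fii_t$ holds on an open interval with endpoints in~$F$.

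If $\sM\vDash\ie$, this interval contains a point $x/D$ with $x\in\MZ$, $\abs x\le D^2$. By Lemma~\ref{lem:eval}, there are
$E_1$ formulas $T^+(t,x)$ and $T^-(t,x)$ that express $\fii_t(x/D,\vec a)$ and its negation for standard $t$ and such~$x$.
By $U_1$ overspill, there is a nonstandard $\nu$ such that $T^+(t,x)\land T^-(s,x)$ fails for all $s\le t\le\nu$ and
$\abs x\le D^2$. By $E_1$ overspill, $T^+(t,x)$ holds for some nonstandard $t\le\nu$ and $\abs x\le D^2$. Then $x/D$
realizes~$\Gamma$.

If $\sM\vDash\vtc$, the interval contains $\rho(k)$ for a standard~$k$ by Lemma~\ref{lem:roots}. Slowing down the
enumeration, we may assume that $t\mapsto\fii_t$ is a $\tc$ function. Open formulas, written in disjunctive normal form
with expanded polynomials, have a $\tc$ truth predicate. Thus, for a fixed nonstandard $\nu\in\ML$, the statement
$\exists k\le\nu\,\forall s\le t\,\fii_s(\rho(k),\vec a)$ is a $\tc$ formula in~$t$. It holds for all standard~$t$, and
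overspill yields a realization of~$\Gamma$.

This covers parameters from $\MQ$ as well. For general $\vec a$, we use approximation as in~\cite{dks}. We may assume that
$\vec a$ is algebraically independent. Put $a_i'=\fl{Da_i}/D$. Every formula true of $\vec a$ holds on a box around it
with radius in~$F$, and every parameter-free definable function is continuous at~$\vec a$. Hence $\vec a\mapsto\vec a'$
extends to an embedding $\xi\mapsto\xi'$ of $F$ in $R$ such that $\abs{\xi-\xi'}$ is smaller than all positive elements
of~$F$. Let $b$ realize $\Gamma(x,\vec a')$, and let $p\supseteq\Gamma(x,\vec a)$ be the pullback to $F$ of its type. If
$p$ is not realized by any $\xi$, $\xi\pm1/D$, or $\pm D$ ($\xi\in F$), then it is a cut in $F$ whose lower part has no
maximum and whose upper part has no minimum. For $\xi<\zeta$ in the lower part, we have $\xi<\zeta'<b$, and symmetrically
for the upper part. Thus $b$ realizes~$p$.
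\end{proof}

\section{Restricted exponentiation on recursively saturated fields}\label{sec:restr}

Let $R$ be a countable recursively saturated real-closed field. We will construct a model of $T_e$ whose underlying field
is isomorphic to~$R$. Throughout this section, $\tp(\vec a)$ denotes the parameter-free type of $\vec a$ \emph{in the
language of ordered rings}.

Let $S$ be the family of all sets that are computable from $\tp(\vec c)$ for some finite $\vec c\in R$. It is closed under
joins and Turing reducibility. Let $\KK$ be the set of reals whose cuts in $\Q$ belong to~$S$.

\begin{Lem}\label{lem:S}\
\begin{enumerate}
\item If $\vec a\in R$, and $q(\vec y,\vec y')\in S$ is a complete type of real-closed fields extending $\tp(\vec a)$, then
$R$ realizes $q(\vec a,\vec y')$.
\item If $\vec c\in\KK$, then $\tp(\vec c)\in S$.
\item $\KK$ is an elementary substructure of $\RR_e$.
\end{enumerate}
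\end{Lem}
\begin{proof}
(i): Let a machine compute $q$ from $\tp(\vec c)$. Then $q(\vec a,\vec y')$ is equivalent in $R$ to the r.e.\ set of
formulas $\delta(\vec c)\to\fii(\vec a,\vec y')$, where $\delta$ is the conjunction of the oracle answers in a run that
accepts~$\fii$.

(ii): The ideal of rational polynomials vanishing at $\vec c$ is finitely generated, hence decidable. The sign of any other
polynomial is found by approximating~$\vec c$.

(iii): We show that $\KK$ is definably closed. Let $r$ be definable over $\vec c\in\KK$. Use Theorem~\ref{thm:wilkie},
turn $\psi$ into one equation by adding variables, and bound a witness by a rational box. We obtain a continuous function
on a compact box, computable from~$\vec c$, whose zero set projects onto $\{r\}$ in the first coordinate. By compactness,
the absence of zeros in a closed rational subbox is semidecidable from~$\vec c$. Hence $r$ is computable from $\vec c$.
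\end{proof}

Let $T\supseteq T_e$ be the elementary diagram of~$\KK$.

\begin{Def}
A pair $\p{N,\vec a}$, where $N\vDash T$ and $\vec a\in N$ is a finite tuple, is \emph{controlled} if $N=\dcl(\KK\cup\vec a)$,
$\st N=\KK$, $\tp(\vec a)\in S$, and $\vec a$ satisfies a formula $\theta(\vec y)$ in the language of $T$ such that
$T+\theta+\tp(\vec a)$ axiomatizes a complete type.
\end{Def}

\begin{Lem}\label{lem:forth}
If $\p{N,\vec a}$ is controlled and $b\in N$, then $\p{N,\vec ab}$ is controlled.
\end{Lem}
\begin{proof}
Write $b=h(\vec a)$ with $h$ definable in~$T$, and let $\theta'(\vec y,y')$ be $\theta(\vec y)\land y'=h(\vec y)$. Then
$T+\theta'+\tp(\vec a)$ is complete. We have to show that $\tp(\vec a,b)\in S$.

By Theorem~\ref{thm:wilkie}, $\theta'$ is equivalent to
$\exists\vec x\in[0,1]^m\,\psi(\vec y,y',\vec x,e(\vec x),\vec d)$, where $\psi$ is a formula of ordered rings and
$\vec d\in\KK$. Fix a witness $\vec w\in N$ for $\vec a,b$, and put $\vec c=\st\vec w\in\KK$. We may assume that $\vec d$
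includes $\vec c$ and $e(\vec c)$.

Let $\Sigma$ be the set of formulas $\chi(\vec x,\vec x',\vec z)$ of ordered rings such that
$\chi(\vec x,e(\vec x),\vec d)$ holds for all real $\vec x\in[0,1]^m$ sufficiently close to~$\vec c$. In other words,
$\vec c$ is outside the closure of the set of counterexamples. Given $\tp(\vec d)$, we can run the algorithm of
Theorem~\ref{thm:gab} on this set, and evaluate its output at~$\vec c$. Thus $\Sigma\in S$ by Lemma~\ref{lem:S}(ii), and
consequently the set
\[\Phi=\tp(\vec a)(\vec y)\cup\{\psi(\vec y,y',\vec x,\vec x',\vec z)\}\cup\Sigma\]
belongs to~$S$. It is satisfied by $\vec a,b,\vec w,e(\vec w),\vec d$, since $T$ proves that each $\chi\in\Sigma$ holds
within a fixed rational distance from~$\vec c$.

Take any realization of $\Phi$ in a real-closed field, and let $q(\vec y,y')$ be the type of its first components. For
$\fii\in q$, the realization satisfies $\chi=\exists\vec y,y'\,(\fii\land\psi)$, so $\neg\chi\notin\Sigma$. Hence
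$\chi(\vec x,e(\vec x),\vec d)$ holds for some real $\vec x\in[0,1]^m$, and $T\vdash\exists\vec y,y'\,(\fii\land\theta')$.
Thus $T+\theta'+q$ is consistent. As $q\supseteq\tp(\vec a)$, completeness gives $q=\tp(\vec a,b)$.

We have shown that $\tp(\vec a,b)$ consists of the consequences of $\Phi$ in the variables $\vec y,y'$ over the theory of
real-closed fields. Being complete and r.e.\ in~$\Phi$, it is computable from~$\Phi$.
\end{proof}

\begin{Lem}\label{lem:back}
If $\p{N,\vec a}$ is controlled, and $q(\vec y,y')\in S$ is a complete type of real-closed fields extending $\tp(\vec a)$,
there is a controlled pair $\p{N',\vec ab}$ such that $N\preceq N'$ and $\tp(\vec a,b)=q$.
\end{Lem}
\begin{proof}
If $N$ realizes $q(\vec a,y')$, use Lemma~\ref{lem:forth}. Otherwise, let $b$ realize it in an elementary extension, and
put $N'=\dcl(N\cup\{b\})$ and $F=\rcl\Q(\vec a)$. No element of $N$ realizes the cut of $b$ over~$F$, so
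\begin{equation}\label{eq:cut}
\text{for each $v\in N$, some element of $F$ equals $v$ or lies between $v$ and $b$.}
\end{equation}
Thus $q$ determines the cut of $b$ over~$N$. By o-minimality, $T+\theta+q$ is complete.

It remains to prove $\st N'=\KK$. Assume that $u\in N'$ is finite and $\st u\notin\KK$. Since $\st N=\KK$, every
$N$-definable set containing $u$ includes an interval around $u$ with rational endpoints. By the exchange property,
$b=h(u)$ for an $N$-definable function~$h$. It is differentiable around~$u$, and $h'(u)\ne0$ as $b\notin N$. By
Theorem~\ref{thm:val}, there are $\beta\in N$ and $m\in\N$ such that
\begin{equation}\label{eq:lip}
1\le h'/\beta\le m
\end{equation}
at $u$, and hence on a rational interval $[r_1,r_2]$ around~$u$.

By \eqref{eq:cut}, there are $\xi_1<b<\xi_2$ in $F\cap h[[r_1,r_2]]$. The real number
$\lambda=\st\bigl((b-\xi_1)/(\xi_2-\xi_1)\bigr)$ is computable from~$q$, so $\lambda\in\KK$, and
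$b^*=\xi_1+\lambda(\xi_2-\xi_1)\in N$. By \eqref{eq:lip} and the mean value theorem, $(\xi_2-\xi_1)/\beta$ is finite.
Hence $(b-b^*)/\beta$ is infinitesimal, and by \eqref{eq:lip} again, $h^{-1}(b^*)\in N$ is infinitely close to~$u$. This
contradicts $\st u\notin\KK$.
\end{proof}

\begin{Thm}\label{thm:restr}
Every countable recursively saturated real-closed field $R$ expands to a model of~$T_e$, and so does its completion.
\end{Thm}
\begin{proof}
Starting from $\p{\KK,\varnothing}$, we build a chain of controlled pairs $\p{N_n,\vec a_n}$ and increasing tuples
$\vec a'_n\in R$ with $\tp(\vec a_n)=\tp(\vec a'_n)$. Any element of $N_n$ can be appended to $\vec a_n$ by Lemmas
\ref{lem:forth} and~\ref{lem:S}(i). Any element of $R$ can be appended to $\vec a'_n$ by Lemma~\ref{lem:back}. All the
structures are countable, so we can arrange that $\vec a_n\mapsto\vec a_n'$ gives an ordered field isomorphism of
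$\bigcup_nN_n\vDash T_e$ onto~$R$.

Recall that the completion of $R$ is the largest ordered field in which $R$ is dense; it fills all cuts whose two sides
come arbitrarily close to each other. By Zorn's lemma, there is a maximal elementary extension $N$ of $\p{R,e}$ in which
$R$ is dense. Suppose that $b\notin N$ realizes an unfilled cut of this kind over~$N$. Every element of
$\dcl(N\cup\{b\})$ has the form $h(b)$, where $h$ is definable and continuous on a closed bounded interval of $N$
around~$b$. Such an $h$ is bounded and uniformly continuous. Hence $N$ is cofinal, and then dense, in $\dcl(N\cup\{b\})$,
contradicting maximality. Thus $N$ is the completion of~$R$.
\end{proof}

\section{Exponential integer parts of models of $\Texp$}\label{sec:main}

We can now put the pieces together.

\begin{Thm}\label{thm:main}
Let $\sM$ be a countable model of $\vtc$, or a countable model of $\ie$ that is not polynomially bounded. Then $\MZ$ is an
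exponential IP of an exponential field elementarily equivalent to $\p{\RR,+,\cdot,<,2^x}$.

The underlying field can be taken to be the completion of $\MQ$. If $\sM$ is nonstandard, it can also be any countable
real-closed field with IP~$\MZ$, such as $\rcl\MQ$.
\end{Thm}
\begin{proof}
For the standard model, take $\RR$. Otherwise $\sM$ is admissible. It has a group of powers by Example~\ref{exm:pow} or
Theorem~\ref{thm:pow}, and all real-closed fields with IP $\MZ$ are recursively saturated by Theorem~\ref{thm:sat}. The
completion of $\MQ$ is also the completion of $\rcl\MQ$. Thus, each of the fields in question expands to a model of $T_e$
by Theorem~\ref{thm:restr}, and Corollary~\ref{cor:glue} applies.
\end{proof}

\begin{Cor}\label{cor:char}
For a countable nonstandard $\sM\vDash\ie$, the following are equivalent:
\begin{enumerate}
\item $\sM$ is not polynomially bounded.
\item $\MZ$ is an exponential IP of a model of $\Texp$.
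\item $\MZ$ is an IP of an exponential field.
\end{enumerate}
\end{Cor}
\begin{proof}
Only (iii)${}\to{}$(i) remains (cf.~\cite[\S7]{eip}). If the standard powers of an infinite $a=E(b)$ are cofinal in the
field, then so are the standard multiples of~$b$. But $b$ is infinite, so they are all below $b^2$.
\end{proof}

\begin{Cor}
$\ie$ proves every sentence of the language of arithmetic that holds in all exponential IP of models of $\Texp$. In
particular, $\ie\vdash\mathsf{TEIP}$.
\end{Cor}
\begin{proof}
Every completion of $\ie$ has a countable recursively saturated model, which is unbounded.
\end{proof}

\begin{Cor}
Every countable recursively saturated real-closed field expands to a model of $\Texp$.
\end{Cor}
\begin{proof}
By \cite{dks}, it has an IP that is a nonstandard model of Peano arithmetic.
\end{proof}

Finally, we show that countability is necessary. The extensions in the next proof are those of Paris and Mills~\cite{pm}.

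\begin{Thm}\label{thm:unctbl}
There is a model $\sM\vDash\vtc$ of cardinality $\aleph_1$ such that $\MZ$ is not an IP of any exponential field.
Moreover, $\MZ_{\ge0}$ is an unbounded model of $\idz+\Omega_1$ and of all true $\Pi_1$ sentences.
\end{Thm}
\begin{proof}
Let $N$ be a countable model of true arithmetic, $n\in N$ nonstandard, and $I$ the cut determined by the standard powers
of~$n$. Call a definable subset of $[0,2^n)$ \emph{large} if its cardinality in $N$ is above~$I$. The whole interval is
large. As $I$ is closed under multiplication, a definable function from a large set to $[0,b]$, $b\in I$, is constant on a
large subset. Hence there is a decreasing sequence of large sets such that each definable function $[0,2^n)\to[0,b]$,
$b\in I$, is constant on one of them. This sequence generates a complete nonalgebraic type. The elementary extension
generated by a realization of it has a new element below~$2^n$, but none below any element of~$I$.

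Iterating $\omega_1$ times, we obtain a model $N^*$ of cardinality $\aleph_1$ in which $I$ is a countable cut and
$[0,2^n)$ is uncountable. Let $\sM$ have unary numbers $I$, and binary numbers $\{x\in N^*:\len x\in I\}$. The
comprehension and counting axioms of $\vtc$ are inherited from~$N^*$. The binary numbers form a cut closed under
multiplication and $x^{\len x}$, which gives the last assertion.

If $\MZ$ were an IP of an exponential field, then $z\mapsto\len\fl{E(z)}$ would be a strictly increasing map
$\MZ_{\ge0}\to I$, since $E(z+1)=2E(z)$. This is impossible, as $I$ is countable.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

For countable nonstandard models of $\ie$ or $\vtc$, polynomial boundedness is the only obstruction to being an
exponential IP, even if the field must satisfy the whole theory of real exponentiation. For uncountable models, the proof
of Theorem~\ref{thm:unctbl} exhibits another obstruction: $\MZ_{\ge0}$ has to embed in $\ML$ as an ordered set. We have
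not obtained a characterization in this case.

\begin{Que}
Let $\sM\vDash\vtc$, and assume that $\p{\MZ_{\ge0},+,<}$ and $\p{\ML,+,<}$ are isomorphic. Must $\MZ$ be an exponential IP
of an RCEF, or of a model of $\Texp$?
\end{Que}

The group of powers in Theorem~\ref{thm:pow} is constructed from outside the model, and its elements may have many odd
divisors. Thus, although $\ie\vdash\mathsf{TEIP}$, our argument does not decide the following.

\begin{Que}
Does $\ie$ prove that there are arbitrarily large oddless numbers?
\end{Que}

\end{document}
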